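# Breaking the $n\log^2 n$ barrier for online matroid intersection and bipartite matching with recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parts of a partition matroid arrive online, and we must maintain a maximum common independent set with an arbitrary matroid. The best known bound on the total recourse was $O(n\log^2 n)$, even for bipartite matching. We give a deterministic polynomial-time algorithm with total recourse $O(n\log^2 n/\log\log n)$.

## 1. Introduction

Let $\mathcal M$ be a matroid with rank function $\operatorname{rk}$. *Clients* arrive one at a time, and client $c$ reveals a finite set $P_c$ of new elements. After each arrival we must hold a largest independent set with at most one element in each revealed part $P_c$. The *recourse* is the total number of insertions into and deletions from this set, and $n$ is its final size. When $\mathcal M$ is a partition matroid, this is online bipartite matching with recourse.

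**Previous results.** For bipartite matching:

- Grove, Kao, Krishnan and Vitter [9] proved a lower bound of $\Omega(n\log n)$.
- An $O(n\log n)$ bound is known in special cases, such as forests and random arrival order [4, 6].
- For general graphs, Bosek, Leniowski, Sankowski and Zych [3] obtained $O(n^{3/2})$.
- Bernstein, Holm and Rotenberg [2] proved $O(n\log^2 n)$ for the shortest augmenting path algorithm (SAP).

Buchbinder, Gupta, Hathcock, Karlin and Sarkar [5] extended the $O(n\log^2 n)$ bound to arbitrary matroids. It has remained the best bound known for any algorithm, even for matchings. Recently, Baligács, Bosek, Putra, Sokołowski and Zych-Pawlewicz [1] showed that it is tight in the *malicious* model, where an adversary may replace the matching between arrivals. The analysis in [2] applies to that model, so any improvement must exploit the history of the maintained solution.

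**Theorem 1.** *There is a deterministic algorithm for online matroid intersection with total recourse*
$$O\!\left(\frac{n\log^2 n}{\log\log n}\right).$$
*It applies at most one augmenting path per arrival, does not need to know $n$, and runs in polynomial time given an independence oracle for the revealed elements.*

This improves the bounds of both [5] and [2]. Together with [1], it shows that the standard model is asymptotically easier than the malicious one. Our algorithm is not SAP, and the conjectured bound $O(n\log n)$ remains open.

**The idea.** In [2, 5], there are $O(\varepsilon n)$ arrivals in regions of relative slack about $\varepsilon$, and each has an augmenting path of length $O(\varepsilon^{-1}\log n)$. The logarithm is the time a search needs to grow from volume $1$ to volume $n$. Each of the $\log n$ dyadic scales of slack therefore costs $O(n\log n)$.

We handle $J=\Theta(\log\log n)$ scales for the price of one. We split the range of volumes into $J$ layers, so that each pair (layer, scale) costs $O(\log n/J)$ per client. A short distance test ensures that almost every client who advances a layer passes through all $J$ scales before it could be sent back. As a result, a typical client pays for only $O(J)$ of the $J^2$ pairs.

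Several ingredients come from earlier work. Our dense sets are level sets of the skeleton decompositions of [2, 5, 8]. Monotone distances and thin distance levels go back to [7, 11]. The "hot" tiers below are inspired by the resource-augmentation analysis of [10]. The "cold" tiers use the expansion argument of [2, 5], in the spirit of expander pruning [13].

All logarithms are base 2.

## 2. Slack and dense sets

The sets of clients whose parts have an independent transversal form a matroid [12, §11.2]. We *accept* a client if it and the previously accepted clients have an independent transversal. Otherwise we discard it forever. The accepted clients always form a basis of the arrived clients in this matroid. So it suffices to maintain distinct elements $I(c)\in P_c$, one per accepted client, forming an independent set. From now on, "client" means accepted client.

For a set $A$ of clients, put $P(A)=\bigcup_{c\in A}P_c$ and $I(A)=\{I(c):c\in A\}$. The *slack*
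$$\sigma(A)=\operatorname{rk}P(A)-|A|$$
is nonnegative and submodular, and it does not depend on $I$.

For $\lambda>0$, let $\varphi_\lambda(A)=\lambda|A|-\sigma(A)$. Call $Z$ *$\lambda$-dense* if $\varphi_\lambda(B)\le\varphi_\lambda(Z)$ for all $B\subseteq Z$. Such a set is also $\lambda'$-dense for every $\lambda'\ge\lambda$. If $Z$ is $\lambda$-dense, then for every $A$,
$$\sigma(A\cup Z)-\sigma(A)\le\sigma(Z)-\sigma(A\cap Z)\le\lambda|Z\setminus A|. \tag{1}$$

Thus $\varphi_\lambda(A\cup Z)\ge\varphi_\lambda(A)$, and it follows that unions of $\lambda$-dense sets are $\lambda$-dense. Every set $H$ therefore has a largest $\lambda$-dense subset $Z_\lambda(H)$, which is monotone in both $H$ and $\lambda$. Any maximizer of $\varphi_\lambda$ over subsets of $H$ is $\lambda$-dense, so
$$\mu_\lambda(H):=\max_{A\subseteq H}\varphi_\lambda(A)=\varphi_\lambda(Z_\lambda(H)),\qquad 0\le\mu_\lambda(H)\le\lambda|H|.$$

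Adding one client to any set raises $\varphi_\lambda$ by at most $1+\lambda$. Hence, if $Z$ is $\lambda$-dense, $c\notin Z$ and $P_c\subseteq\operatorname{span}P(Z)$, then
$$Z+c\text{ is }\lambda\text{-dense},\qquad \varphi_\lambda(Z+c)=\varphi_\lambda(Z)+1+\lambda. \tag{2}$$

## 3. Stacks and augmenting paths

A *stack* is a partition of the clients into possibly empty *tiers*, ordered from top to bottom. The top tier will always have slack $0$. Every other tier $T$ has a positive integer *cap* $h$. Writing $U$ for the set of clients above $T$, define
$$T^0=T,\qquad L^i=\operatorname{span}I(U\cup T^i),\qquad T^{i+1}=\{c\in T:P_c\subseteq L^i\}.$$
Both $T^i$ and $L^i$ decrease with $i$. The tier is *stable* if $T^h=\varnothing$.

Suppose a client $c_0$ arrives while all capped tiers are stable. Divide the stack into *blocks*, numbered from top to bottom. The top tier is block $1$, and every other tier contributes the blocks
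$$T^{h-1}\setminus T^h,\ \dots,\ T^0\setminus T^1$$
in this order. Let $\Pi_b$ be the union of the first $b$ blocks. The *position* of an element $e$ is the least $b\ge1$ with $e\in\operatorname{span}I(\Pi_b)$, or $\infty$ if there is none.

By definition, a client in block $b>1$ has an element of position greater than $b$. The client $c_0$ has an element of position greater than $1$, since otherwise adding it to the top tier would give a set of slack $-1$.

**Augmentation.** Given $c_s$, choose $e_s\in P_{c_s}$ of maximum position.

- If this position is $\infty$, stop and put $t=s$.
- If it is $b<\infty$, choose $c_{s+1}$ in block $b$ such that $I(c_{s+1})$ lies on the fundamental circuit of $e_s$. Such a client exists by the minimality of $b$.

Set $I'(c_s)=e_s$ for $0\le s\le t$, and keep all other elements. *Insert* $c_0$ into the tier of $c_1$, or into the bottom tier if $t=0$.

The clients $c_1,\dots,c_t$ lie in strictly increasing blocks. We say that the path *visits* their tiers. It reassigns at most $h$ clients in a tier of cap $h$.

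**Lemma 2.** *The new elements $I'(c)$ are distinct and independent. If $c_1\in\Pi_b$ and $c_s$ is the last path client in $\Pi_b$, then*
$$P_{c_0}\subseteq\operatorname{span}I(\Pi_b),\qquad e_s\notin\operatorname{span}I(\Pi_b),$$
$$\operatorname{span}I'(\Pi_b+c_0)=\operatorname{span}(I(\Pi_b)+e_s).$$

*Proof.* The first two relations follow from the choice of positions. We prove the identity for all $b\ge1$ by induction, taking $s=0$ if $\Pi_b$ contains no path client. It is trivial for $b=1$.

If block $b$ contains no path client, add its elements to both sides. Otherwise it contains exactly one path client $c_s$, and by induction the left side is
$$\operatorname{span}\big(I(\Pi_b)-I(c_s)+e_{s-1}+e_s\big).$$
Exchanging $I(c_s)$ for $e_{s-1}$ preserves the span of $I(\Pi_b)$, which gives the identity. For the last block, the identity shows that the total rank increases by one. ∎

**Lemma 3.** *For a capped tier $T$, neither $\operatorname{span}I(U)$ nor any $L^i$ shrinks under*

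*(a) an augmentation, or*

*(b) a rearrangement of the stack, with $I$ fixed, in which neither $U$ nor $U\cup T$ loses a client.*

*Proof.* The claim for $\operatorname{span}I(U)$ follows from Lemma 2 in case (a) and is trivial in case (b). Using primes for the new state, we show by induction that
$$U\cup T^i\subseteq U'\cup T'^i\qquad\text{and}\qquad L^i\subseteq L'^i.$$
The first inclusion is clear for $i=0$, and for $i>0$ it follows from $L^{i-1}\subseteq L'^{i-1}$.

The second inclusion follows from the first, unless we are in case (a) and $c_1\in U\cup T^i$. In that case $c_0$ joins $U'\cup T'$. For $i>0$ we also have $P_{c_0}\subseteq L^i\subseteq L^{i-1}\subseteq L'^{i-1}$. So $c_0\in U'\cup T'^i$, and Lemma 2 with $\Pi_b=U\cup T^i$ gives $L^i\subseteq L'^i$. ∎

## 4. The algorithm

For now, assume we know a bound $N\ge16$ on the number of clients. Put
$$J=\left\lceil\tfrac12\log\log N\right\rceil,\qquad V_q=\left\lceil N^{1-q/J}\right\rceil\quad(0\le q\le J),$$
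$$\Lambda=2\left\lceil\log\big(9(J+1)N^{1/J}\big)\right\rceil,\qquad k^*=\left\lfloor\frac{\log N}{J}\right\rfloor+1.$$
Note that $J\Lambda=O(\log N)$.

**Stages.** We maintain nested sets $D^0\supseteq D^1\supseteq\dots\supseteq D^{k^*}$, where $D^0$ is the set of all clients. Smaller sets lie higher in the stack, and $D^{k^*}$ is the top tier. *Stage* $k$ consists of $D^{k-1}\setminus D^k$. For a fixed stage we write
$$D=D^k,\qquad \delta=2^{-kJ},\qquad \varepsilon_j=2^j\delta\quad(0\le j\le J),\qquad \theta=74J^2/\delta.$$
We call the clients of $D$ *retired*.

**Layers.** The stage is divided by nested sets
$$D^{k-1}=H_0\supseteq H_1\supseteq\dots\supseteq H_J=D.$$
For $0\le q<J$, *layer* $q$ is $H_q\setminus H_{q+1}$. Its tiers, from top to bottom, are
$$\mathrm{Hot}_0,\ \mathrm{Cold}_0,\ \mathrm{Hot}_1,\ \mathrm{Cold}_1,\ \dots,\ \mathrm{Hot}_J,\ \mathrm{Cold}_J.$$
Every hot tier has cap $\theta$, and $\mathrm{Cold}_j$ has cap $\Lambda/\varepsilon_j$. A client that *enters* a layer from below is placed in its tier $\mathrm{Cold}_J$.

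**Epochs.** Each layer runs in epochs. At the start of an epoch, layer $q$ computes and freezes the sets
$$Z_{q,j}=Z_{\varepsilon_j}(H_q)\qquad(0\le j\le J).$$
We write $Z_j$ when $q$ is clear. The symbol $Z_{J+1}$ always denotes the current set $H_q$, which is not frozen. The epoch starts with
$$H_{q+1}=D=Z_0,\qquad \mathrm{Hot}_j=\varnothing,\qquad \mathrm{Cold}_j=Z_{j+1}\setminus Z_j. \tag{3}$$
During the epoch, the layer tracks
$$W=(H_{q+1}\cup\mathrm{Hot}_0\cup\dots\cup\mathrm{Hot}_J)\setminus Z_0,\qquad w=|W|.$$

Two operations rearrange the stack. Neither changes $I$.

**Promotion.** Take a client of $T^h$, where $T$ is an unstable tier of layer $q$ and $h$ is its cap.

- If $T=\mathrm{Cold}_j$, move it to $\mathrm{Hot}_j$.
- If $T=\mathrm{Hot}_j$ with $j\ge1$, move it to $\mathrm{Hot}_{j-1}$.
- If $T=\mathrm{Hot}_0$, let it enter layer $q+1$.

**Reset of layer $q$.** Replace $D$ by $Z_\delta(H_q)$. Newly retired clients enter layer $0$ of the next stage, or join the top tier if $k=k^*$. Place all other clients of $H_q\setminus D$ in layer $q$, so that $H_{q+1}=\dots=H_J=D$. Every layer $p\ge q$ of the stage then starts a new epoch as in (3). We call this a reset of layer $q$ only, although it also ends the epochs of the layers above it.

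**Main loop.** Initially all sets are empty and every layer starts an epoch. Any clients that already have elements then enter layer $0$ of stage $1$. Each arrival is handled by one augmentation. At the start, and after each augmentation, repeat the following until neither rule applies.

1. If some stage has a layer $q$ with $w\ge V_{q+1}$, reset the layer with the least such $q$ in that stage.
2. Otherwise, if some tier is unstable, perform one promotion.

Since $V_J=1$, the hot tiers of layer $J-1$ are empty whenever rule 2 applies. So no client is promoted out of the last layer.

### Basic facts

We analyze an arbitrary finite initial segment of the execution, regarding unfinished epochs as ending with the segment. Termination of the loop will follow in Section 6. Fix a stage.

**(F1)** *The set $D$ only grows and is always $\delta$-dense.*

A reset replaces $D$ by the largest $\delta$-dense subset of a superset of $D$. Insertions into $D$ preserve density, by Lemma 2 and (2). In the last stage, density gives $\sigma(D)\le\delta N<1$, so the top tier has slack $0$, as required.

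**(F2)** *At most $\varepsilon_JN$ augmenting paths visit the stage.*

This is trivial in stage $1$, where $\varepsilon_J=1$. In later stages, $H_0$ is $\varepsilon_J$-dense by (F1) for the preceding stage. By Lemma 2 and (2), each visiting path raises $\mu_{\varepsilon_J}(H_0)$ by more than $1$. This quantity never decreases and is at most $\varepsilon_JN$.

**(F3)** *In layer $q$, we always have $w\le V_{q+1}$ and $|H_q\setminus Z_0|\le V_q$.*

Within an epoch, $w$ grows by at most one per step, and rule 1 has priority. This gives the first bound. The second is trivial for $q=0$. For $q\ge1$, the set $H_q\setminus Z_{q,0}$ is contained in the set $W$ of layer $q-1$.

**(F4)** *Let $T$ be a tier with cap $h$. Suppose that, in the current epoch of its layer, client $c$ was promoted from $T$ or inserted above $T$. Then $P_c\subseteq L^i$ for all $i<h$.*

At a promotion, $P_c\subseteq L^{h-1}$. At an insertion above $T$, $P_c\subseteq\operatorname{span}I(U)$. Within an epoch, every change affecting $T$ is of a kind covered by Lemma 3, so these inclusions persist.

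## 5. Analysis of one epoch

Fix an epoch of layer $q$. Let $H^-$ and $H^+$ be the set $H_q$ at its start and end, and put
$$\Delta_j=\mu_{\varepsilon_j}(H^+)-\mu_{\varepsilon_j}(H^-)\ge0.$$
Unless stated otherwise, all other quantities refer to the end of the epoch, just before any reset.

Let $U_j$ be the set of clients above $\mathrm{Hot}_j$, and let $U_{J+1}=H_q$. For $j\le J$, the set $U_j$ starts as $Z_j$. It grows only through promotions from $\mathrm{Hot}_j$ and through insertions. For a set of clients $A\supseteq Z_j$, define
$$\tau_j(A)=|U_j\setminus A|+\operatorname{rk}P(A)-\operatorname{rk}\big(P(A)\cup I(U_j)\big).$$
In a bipartite graph, this counts the clients of $U_j\setminus A$ matched into the neighborhood of $A$. Note that $\tau_{J+1}(Z_{J+1})=0$.

**Lemma 4.** *For each $0\le j\le J$, there is a set $K$ with $U_j\subseteq K\subseteq H^+$ such that every set of clients $A\supseteq Z_j$ satisfies*
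$$\sigma(A\cup K)\le\sigma(A)-\tau_j(A)+w/\theta.$$

*Proof.* Let $T=\mathrm{Hot}_j$. Since $|T|\le w$, there is an $i<\theta$ for which $X=T^i\setminus T^{i+1}$ has size at most $w/\theta$. Put $K=U_j\cup T^{i+1}$. By (F4) and the definition of $T^{i+1}$,
$$P(K\setminus Z_j)\subseteq L^i=\operatorname{span}I(K\cup X).$$
Therefore
$$\begin{aligned}
\operatorname{rk}P(A\cup K)&\le\operatorname{rk}\big(P(A)\cup I(U_j)\big)+|T^{i+1}\setminus A|+|X|\\
&=\operatorname{rk}P(A)+|K\setminus A|-\tau_j(A)+|X|.
\end{aligned}$$
Subtract $|A\cup K|$. ∎

A client *survives* a reset of layer $q$ if it is in $H_{q+1}$ just before the reset and is not retired just after it.

For a set $Z$ of clients, define
$$\hat\sigma(Z)=\min\{\sigma(A):A\supseteq Z\},$$
where $A$ ranges over sets of clients accepted so far, anywhere in the stack. This is nonnegative and monotone in $Z$. Write $\hat\sigma^-$ and $\hat\sigma^+$ for its values at the start and end of the epoch.

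**Lemma 5.**

*(a) If the epoch ends with a reset of layer $q$, at most $w/(\theta\delta)$ clients survive it.*

*(b) For $0\le j\le J$, we have $\tau_j(Z_j)\le\Delta_j+w/\theta$.*

*(c) Let $1\le j\le J$, and let $Z\supseteq Z_j$ consist of clients present at the start of the epoch. The number of paths that visit $\mathrm{Cold}_{j-1}$ during the epoch is at most $\hat\sigma^-(Z)-\hat\sigma^+(Z)+w/\theta$.*

*Proof.* (a) Apply Lemma 4 with $j=0$ and $A=Z_\delta(H^+)$, the new retired set. Since $A$ maximizes $\varphi_\delta$ over subsets of $H^+$, and $\tau_0(A)\ge0$,
$$\delta|K\setminus A|\le\sigma(A\cup K)-\sigma(A)\le w/\theta.$$
The claim follows because $K\supseteq U_0=H_{q+1}$.

(b) Lemma 4 with $A=Z_j$ gives
$$\mu_{\varepsilon_j}(H^+)\ge\varphi_{\varepsilon_j}(K)\ge\varphi_{\varepsilon_j}(Z_j)+\tau_j(Z_j)-w/\theta,$$
and $\varphi_{\varepsilon_j}(Z_j)=\mu_{\varepsilon_j}(H^-)$.

(c) Let $A$ attain $\hat\sigma^-(Z)$, and follow $\tau_j(A)$ through the epoch. It starts at $0$. A promotion into $U_j$ cannot decrease it, and an augmentation that avoids $U_j$ does not change it.

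Now consider an augmentation with $c_1\in U_j$, and let $c_s$ be its last client in $U_j$. The new client increases $|U_j\setminus A|$ by one. By Lemma 2, the span of $I(U_j)$ is extended by the single element $e_s$. So $\tau_j(A)$ does not decrease, and it increases by one if $e_s\in P(A)$.

Suppose the path visits $\mathrm{Cold}_{j-1}$. This is the lowest tier of $U_j$, so it contains $c_s$. Each client of this tier either belongs to $Z_j$ or was inserted during the epoch. By Lemmas 2 and 3, the part of an inserted client lies in $\operatorname{span}I(U_j)$, whereas $e_s$ does not. Thus $c_s\in Z_j\subseteq A$, and $e_s\in P(A)$.

The number of visits is therefore at most the final value of $\tau_j(A)$. Apply Lemma 4 and use $\sigma(A\cup K)\ge\hat\sigma^+(Z)$. ∎

The next lemma shows that a layer can fill up only if the potentials $\mu_{\varepsilon_j}$ increase.

**Lemma 6.** *If $w=V_{q+1}$, then $w\le12\sum_{j=0}^J\Delta_j/\varepsilon_j$.*

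*Proof.* Put $a=w/(4(J+1))$. Fix $j$. Let $T=\mathrm{Cold}_j$, let $U$ be the set above it, and let $h=\Lambda/\varepsilon_j$. Define
$$Y=Z_{j+1}\setminus Z_j,\qquad Y^i=Y\cap(U\cup T^i).$$
We have $Y^0=Y$, since $Y\subseteq U_{j+1}=U\cup T$.

There is an $i<h$ with
$$|Y^i\setminus Y^{i+1}|\le\frac{\varepsilon_j}{2}\big(|Y^{i+1}|+a\big). \tag{4}$$
Otherwise, using $1+x\ge2^x$ on $[0,1]$, we would get
$$|Y|+a>(1+\varepsilon_j/2)^h\,a\ge2^{\Lambda/2}a\ge9(J+1)N^{1/J}a.$$
This contradicts (F3), which gives $|Y|\le V_q\le2N^{1/J}V_{q+1}=8(J+1)N^{1/J}a$.

For this $i$, put
$$C_j=Y^{i+1},\qquad X=Y^i\setminus Y^{i+1},\qquad E=U_{j+1}\setminus Z_{j+1},\qquad \tau=\tau_{j+1}(Z_{j+1}).$$
Each client of $C_j$ lies in $T^{i+1}$, or was promoted from $T$, or was inserted above $T$. So $P(C_j)\subseteq L^i$ by (F4). Since $U\cup T^i\subseteq Z_j\cup C_j\cup X\cup E$, we obtain
$$\operatorname{rk}\big(P(Z_j\cup C_j)\cup I(E)\big)\le\operatorname{rk}P(Z_j)+|C_j|+|X|+|E|.$$
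By the definition of $\tau$, adding $I(E)$ to $P(Z_{j+1})$ raises the rank by $|E|-\tau$. By submodularity, adding it to the subset $P(Z_j\cup C_j)$ raises the rank by at least as much. Hence
$$\sigma(Z_j\cup C_j)\le\sigma(Z_j)+|X|+\tau.$$

It follows that
$$\Delta_j\ge\varphi_{\varepsilon_j}(Z_j\cup C_j)-\varphi_{\varepsilon_j}(Z_j)\ge\varepsilon_j|C_j|-|X|-\tau.$$
Combining this with (4) gives
$$|C_j|\le\frac{2}{\varepsilon_j}\big(\Delta_j+\tau_{j+1}(Z_{j+1})\big)+a.$$

Every client of $W$ belongs to some $Z_{j+1}\setminus Z_j$ and lies above $\mathrm{Cold}_j$, so it belongs to $C_j$. Sum over $j$, using Lemma 5(b) and $\tau_{J+1}(Z_{J+1})=0$:
$$w\le6\sum_{j=0}^J\frac{\Delta_j}{\varepsilon_j}+\frac{4w}{\theta\delta}+(J+1)a.$$
Each of the last two terms is at most $w/4$. ∎

## 6. Summing over epochs

For $q\ge1$, a *lifetime* of layer $q$ is an epoch of layer $q-1$. Layer $0$ has a single lifetime, the whole execution. A lifetime starts with $H_q=D$, and $H_q$ only grows during it. Every epoch of a lifetime except the last ends with a reset of layer $q$.

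**Lemma 7.** *For each layer, the sum of $w$ over all its epochs is at most $74JN$. The total number of survivals in a stage is at most $N$.*

*Proof.* Let $n_q$ be the number of additions of clients to $H_q$, summed over all lifetimes. The clients present at the start of a lifetime are not counted.

Consider a lifetime in which $H_q$ grows from $D_0$ to $H$. Since $D_0$ is $\delta$-dense,
$$\mu_{\varepsilon_j}(D_0)=\mu_\delta(D_0)+(\varepsilon_j-\delta)|D_0|,\qquad \mu_{\varepsilon_j}(H)\le\mu_\delta(H)+(\varepsilon_j-\delta)|H|.$$
The sum of $\Delta_j$ over the epochs of this lifetime is therefore at most
$$\varepsilon_j|H\setminus D_0|+\mu_\delta(H)-\mu_\delta(D_0).$$

The next lifetime, if there is one, starts from $Z_\delta(H_p)$ for some $p<q$. Since $H_p\supseteq H$, this set has $\mu_\delta$-value at least $\mu_\delta(H)$. So the differences of $\mu_\delta$ sum to at most $\delta N$ over all lifetimes, and
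$$\sum_{\text{epochs}}\ \sum_{j=0}^J\frac{\Delta_j}{\varepsilon_j}\le(J+1)n_q+2N.$$

Lemma 6 applies to every epoch of a lifetime except possibly the last. The last has $w\le|H\setminus D_0|$. Hence
$$\sum_{\text{epochs}}w\le(12J+13)n_q+24N.$$
If $n_q\le2N$, this is at most $74JN$. Lemma 5(a) then bounds the number of survivals at resets of layer $q$ by $74JN/(\theta\delta)=N/J$.

It remains to prove $n_q\le2N$, which we do by induction on $q$. Clearly $n_0\le N$. If a client is added to $H_q$ in two lifetimes, it was not retired at the end of the earlier one. It therefore survived a reset of some layer $p<q$ at that moment. Thus $n_q\le N+qN/J\le2N$. ∎

Every reset has $w\ge1$, so each stage performs at most $74J^2N$ resets. Between resets, each promotion moves a client up the stack. The main loop therefore always terminates, and the total number of steps is polynomial in $N$.

The following lemma provides the saving. Using (F2)-style bounds separately for each layer and scale would give order $J^2N$.

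**Lemma 8.** *Let $u_{q,j}$ be the number of paths that visit $\mathrm{Cold}_{j-1}$ in layer $q$. Then*
$$\sum_{q=0}^{J-1}\sum_{j=1}^J\frac{u_{q,j}}{\varepsilon_j}\le26JN.$$

*Proof.* **Step 1: linking the layers.** Define
$$\bar Z_{q,j}=\begin{cases}Z_{q,j}&\text{if }q=0\text{ or }j=0,\\ Z_{q,j}\cup\bar Z_{q-1,j-1}&\text{otherwise,}\end{cases}\qquad(0\le j\le J).$$
By induction on $q$, the set $\bar Z_{q,j}$ is $\varepsilon_j$-dense, and these sets increase with $j$. They are constant during an epoch of layer $q$, and they only grow from one epoch to the next within a lifetime. The set $\bar Z_{q,0}$ only grows throughout the execution.

The *grade* $g_q(c)$ is the least $j$ with $c\in\bar Z_{q,j}$, or $J+1$ if there is none. By construction,
$$g_{q+1}(c)\le g_q(c)+1. \tag{5}$$
A *drop* in layer $q$ is a pair consisting of a client $c$ and a reset of layer $q$ that decreases $g_q(c)$. Let $G_q$ be the number of such drops.

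Put
$$\kappa_{q,j}=\sum_{\text{epochs of layer }q}\big(\hat\sigma^-(\bar Z_{q,j})-\hat\sigma^+(\bar Z_{q,j})\big),\qquad B_q=\sum_{j=1}^J\frac{\kappa_{q,j}}{\varepsilon_j}.$$
Lemmas 5(c) and 7 give $u_{q,j}\le\kappa_{q,j}+\delta N/J$. Consequently,
$$\sum_{q,j}\frac{u_{q,j}}{\varepsilon_j}\le N+\sum_qB_q. \tag{6}$$

**Step 2: charging to drops.** Suppose a reset of layer $q$ changes $\bar Z_{q,j}$ from $Z$ to $Z'$. Take a set attaining $\hat\sigma(Z)$, and adjoin the new sets $\bar Z_{q,0},\dots,\bar Z_{q,j}$ in this order. Applying (1) at each step gives
$$\hat\sigma(Z')-\hat\sigma(Z)\le\sum_{c\in Z'\setminus Z}\varepsilon_{g_q(c)}, \tag{7}$$
where the grades are the new ones. Call the left side a *jump*.

Suppose $\bar Z_{q,j}$ takes the values $S_1\subseteq\dots\subseteq S_r$ in the epochs of one lifetime. Their contribution to $\kappa_{q,j}$ telescopes to
$$\hat\sigma^{\mathrm{start}}(S_1)-\hat\sigma^{\mathrm{end}}(S_r)+\text{jumps}\ \le\ \hat\sigma^{\mathrm{start}}(S_1)-\hat\sigma^{\mathrm{end}}(S_1)+\text{jumps}. \tag{8}$$

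If $q=0$, then $S_1=\varnothing$ and only the jumps remain. If $q,j\ge1$, the lifetime starts with $Z_{q,j}=D=Z_{q-1,0}$, so $S_1=\bar Z_{q-1,j-1}$. Summing (8) over lifetimes then gives
$$\kappa_{q,j}\le\kappa_{q-1,j-1}+\text{jumps}.$$
For $j=0$, the same telescoping over the whole execution, together with (1), gives $\kappa_{q,0}\le\delta N$.

Now divide by $\varepsilon_j$ and sum over $j\ge1$. By (7), a drop to grade $g$ contributes at most $\varepsilon_g\sum_{j\ge g}1/\varepsilon_j\le2$. All $\kappa_{q,j}$ are nonnegative, since $\hat\sigma(Z)$ never increases with time. Therefore
$$B_0\le2G_0,\qquad B_q\le\tfrac12(B_{q-1}+N)+2G_q\quad(q\ge1).$$
Summing over $q$ yields
$$\sum_qB_q\le JN+4\sum_qG_q. \tag{9}$$

**Step 3: counting drops.** A client drops to grade $0$ at most once per layer, so there are at most $JN$ such drops.

A reset of layer $q$ leaves the sets $\bar Z_{q-1,j}$ unchanged, so any client whose grade drops belongs to $H_q$. If its new grade is positive, it is not retired. It then either survives the reset, or was already in layer $q$ and stays there. By Lemma 7, there are at most $N$ drops of the first kind.

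To count the second kind, divide each client's time in the stage into *spells*, cutting at its survivals. There are at most $2N$ spells in total. During a spell, follow the client's grade in the layer $q$ that currently contains it. This grade lies between $1$ and $J+1$, and it behaves as follows.

- A reset of a layer $p>q$ leaves it unchanged.
- A reset of layer $q$ cannot increase it.
- A reset of a layer $p<q$ ends the spell, because the client survives or retires.
- A promotion to layer $q+1$ increases it by at most one, by (5). This happens at most $J-1$ times in the spell.

So each spell contains at most $2J$ drops of the second kind. Altogether,
$$\sum_qG_q\le JN+N+4JN\le6JN.$$
Substituting into (9) and (6) proves the lemma. ∎

## 7. Proof of Theorem 1

We count the reassignments within one stage. A path reassigns at most $h$ clients in a visited tier of cap $h$, and by (F2) at most $\varepsilon_JN$ paths visit the stage.

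- The $J(J+1)$ hot tiers contribute at most
$$\varepsilon_JN\cdot J(J+1)\,\theta=74\cdot2^JJ^3(J+1)\,N.$$
This is $O(N\log N)$, because $2^J\le2\sqrt{\log N}$.
- The $J$ tiers $\mathrm{Cold}_J$ contribute at most $\varepsilon_JN\cdot J\Lambda/\varepsilon_J=J\Lambda N$.
- By Lemma 8, the other cold tiers contribute at most
$$\sum_{q,j}u_{q,j}\cdot\frac{2\Lambda}{\varepsilon_j}\le52J\Lambda N.$$

Since $J\Lambda=O(\log N)$, each stage accounts for $O(N\log N)$ reassignments. There are $k^*=O(\log N/\log\log N)$ stages, and no path visits the top tier. Each reassignment costs one deletion and one insertion, and each new client costs one insertion. The total recourse is therefore $O(N\log^2N/\log\log N)$.

To remove the assumption that $N$ is known, start with $N=16$. Whenever the number of clients is about to exceed $N$, double $N$ and initialize a fresh stack with the existing clients and their current elements. This causes no recourse. The bounds for successive values of $N$ sum to $O(n\log^2n/\log\log n)$.

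Finally, each step takes polynomial time. The acceptance test is a matroid intersection computation. The sets $T^i$ and the augmenting paths require only rank computations. The set $Z_\lambda(H)$ is the largest minimizer of the submodular function $\sigma(A)-\lambda|A|$ over $A\subseteq H$, which can be found in polynomial time [14]. The number of steps is polynomial, as shown after Lemma 7. ∎
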